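\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\map}{\mathscr{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Existence and uniqueness for surface growth]{A short proof of existence, with unconditional uniqueness, for a surface growth model with critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}
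\subjclass[2020]{35K55, 35K30, 35A01, 35A02}
\keywords{surface growth, critical space, uniqueness, relative entropy}
\begin{abstract}
We give a short proof of the theorem of Bl\"omker and Romito on local and global solutions of a surface growth equation with small critical data. Existence, periodicity and uniqueness among small solutions follow, in every dimension, from two uses of Young's convolution inequality and the contraction principle. The theorem also asserts uniqueness in the whole solution space, which a contraction does not give. We prove this by a separate entropy argument.
\end{abstract}
\maketitle

\section{Introduction}

Continuum models for the deposition of amorphous films describe the height of the film by a parabolic equation of fourth order, see \cite{RLH} and the survey \cite{BR15}. Without noise and lower order terms the equation reads
\begin{equation}\label{e:sg}
  \partial_t h+\Delta^2h+\Delta|\nabla h|^2=0 .
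\end{equation}
We study it on $\R^d$, and regard periodic profiles as functions on $\R^d$.

Global weak solutions were constructed by Stein and Winkler \cite{SW} for $d=1$ and by Winkler \cite{Wi} for $d\le3$, the latter by means of the functional $\int\e^{2h}\,dx$. For $d=1$ and data in $H^{1/2}$, Bl\"omker and Romito \cite{BR09} obtained local solutions that are unique among weak solutions satisfying the energy inequality.

Equation \eqref{e:sg} is preserved by translations and by the scaling $h\mapsto h(\lambda^4t,\lambda x)$. Guided by the work of Koch and Tataru \cite{KT}, Bl\"omker and Romito \cite{BR} measure the initial condition by
\begin{equation}\label{e:B0}
  \|h_0\|_{\B^0_R}^2=\sup_{x\in\R^d,\ 0<r\le R}\frac1{r^{d+2}}
  \int_0^{r^4}\!\!\int_{B_r(x)}|\nabla\e^{-t\Delta^2}h_0|^2\,dy\,dt,
  \qquad 0<R\le\infty .
\end{equation}
Their main result \cite[Theorem 4.3]{BR} states, for $d\le 3$, that if \eqref{e:B0} is small then there is a unique solution up to time $R^4$ with $t^{1/4}\nabla h$ bounded, and that it is periodic if $h_0$ is. (Numbering and comparisons refer to the March 2010 version of \cite{BR}.) We prove this for every $d\ge1$ as Theorem~\ref{t:main}. The proof has two parts.

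The first part gives everything that the proof in \cite{BR} gives, in about a page. The longest step of that proof is a pointwise bound for the linear flow \cite[Proposition 2.2]{BR}. It uses a lattice covering, separate estimates for near and distant balls, and a singular time integral that converges only for $d\le3$. Li and Melcher \cite[Section 3.1]{LM}, working on a related equation, avoid the singularity by averaging over half of the time interval, a device familiar from the Navier--Stokes theory \cite{LR}, but they keep the covering and the two cases. We use the same average and replace the rest by one convolution inequality. We also solve for the slope $\nabla h$ in a weighted space of bounded functions, so that no quotient space is needed. The nonlinear estimate is that of \cite[Lemma 4.2]{BR}, in the manner of Kato \cite{Ka}. We reprove it and claim no novelty for it.

The second part supplies a step that is absent from \cite{BR}. The iteration there yields uniqueness only in a small ball, while the statement allows competitors of any size. The distinction matters: for the Navier--Stokes equations, Cheskidov, Dai and Palasek \cite{CDP} showed that uniqueness in the Koch--Tataru class fails even for smooth data. We prove that for \eqref{e:sg} the statement holds as written, and we know of no earlier proof of this. This part is longer than the first and is an addition to the known argument. A reader who takes ``unique'' to mean unique among small solutions, as in \cite{LM}, can omit it.

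Section~\ref{sec:FS} introduces the spaces and proves the linear estimate. Section~\ref{sec:FPA} contains the contraction and the main theorem. Large solutions are excluded in Section~\ref{sec:U}.

\section{Function spaces}\label{sec:FS}

Throughout, $C$ and $c$ are positive constants depending only on $d$. Let $A=\Delta^2$. For a tempered distribution $k$ we have $\e^{-tA}k=G(t)\star k$, where $G(t,x)=t^{-d/4}g(t^{-1/4}x)$ and $g$ is the Schwartz function with $\widehat g(\xi)=\e^{-|\xi|^4}$. By Young's convolution inequality,
\begin{equation}\label{e:young}
  \|\nabla^m\e^{-tA}f\|_\infty\le Ct^{-m/4}\|f\|_\infty,\qquad 0\le m\le4 .
\end{equation}

Fix $0<R\le\infty$. Time ranges over $0<t\le R^4$, or over all $t>0$ if $R=\infty$. Let $\Y_R$ be the Banach space of Borel vector fields $v(t,x)$ with finite norm
\[
  \|v\|=\sup_{t,x}\,t^{1/4}|v(t,x)| ,
\]
and let $\X_R$ be the space of functions $h$ with $\nabla h\in\Y_R$, with $\|h\|_{\X_R}=\|\nabla h\|$. The spaces $\X$ and $\B^0$ of \cite{BR} are $\X_\infty$ and $\B^0_\infty$.

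We use the weight $\eta(x)=(1+|x|^2)^{-d}$. It is integrable, each of its derivatives is $O(\eta)$, and $\eta(x+y)\le C\eta(x)$ for $|y|\le1$.

\begin{proposition}\label{p:lin}
There is $c_1=c_1(d)$ such that $\|\e^{-tA}k\|_{\X_R}\le c_1\|k\|_{\B^0_R}$.
\end{proposition}

\begin{proof}
Put $v(s)=\nabla\e^{-sA}k$. By scaling it suffices to bound $\|v(1)\|_\infty$ by $C\|k\|_{\B^0_1}$. For $0<s<\frac12$ we have $v(1)=G(1-s)\star v(s)$ and $|G(1-s)|\le C\eta\le C\eta\star\mathbf 1_{B_1(0)}$. Averaging over $s$ and using the inequalities of Young and Cauchy--Schwarz,
\[
  \|v(1)\|_\infty
  \le C\Bigl\|\eta\star\mathbf 1_{B_1(0)}\star\!\int_0^1\!|v(s)|\,ds\Bigr\|_\infty
  \le C\sup_x\int_0^1\!\!\int_{B_1(x)}\!|v|
  \le C\|k\|_{\B^0_1}.\qedhere
\]
\end{proof}

\section{The fixed point argument}\label{sec:FPA}

Given $h_0$, define for $v\in\Y_R$
\[
  \map(v)(t)=\e^{-tA}h_0-\int_0^t\Delta\e^{-(t-s)A}|v(s)|^2\,ds .
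\]
By \eqref{e:young} the integral and its gradient converge absolutely, uniformly in $x$.

\begin{definition}
A function $h\in\X_R$ is a \emph{solution} of \eqref{e:sg} with initial condition $h_0$ if $h=\map(\nabla h)$.
\end{definition}

These are the mild solutions of \cite[Definition 4.1]{BR}, with the additive constant fixed by the formula. They correspond to the fixed points of $\nabla\map$ in $\Y_R$, through $v=\nabla h$ and $h=\map(v)$.

\begin{lemma}\label{l:lip}
There is $c_2=c_2(d)$ such that $\|\nabla\map(v)-\nabla\map(\tilde v)\|\le c_2\|v+\tilde v\|\,\|v-\tilde v\|$.
\end{lemma}

\begin{proof}
Apply \eqref{e:young} with $m=3$ to $|v|^2-|\tilde v|^2=(v+\tilde v)\cdot(v-\tilde v)$, and use $\int_0^t(t-s)^{-3/4}s^{-1/2}\,ds=Ct^{-1/4}$.
\end{proof}

The main theorem covers global solutions ($R=\infty$) and local ones ($R<\infty$) together.

\begin{theorem}\label{t:main}
For every $d\ge1$ there is $\delta>0$ with the following property. If $0<R\le\infty$ and $\|h_0\|_{\B^0_R}\le\delta$, then \eqref{e:sg} has exactly one solution $h\in\X_R$ with initial condition $h_0$. Every period of $h_0$ is a period of $h(t)$.
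\end{theorem}

\begin{proof}
Let $0<\eps\le1/(4c_2)$ and $\delta=\eps/(2c_1)$. Then $\|\nabla\map(0)\|\le\eps/2$ by Proposition~\ref{p:lin}, and $\nabla\map$ is $\frac12$-Lipschitz on the ball $\{\|v\|\le\eps\}$ by Lemma~\ref{l:lip}. So it maps the ball into itself and has exactly one fixed point $v$ there, and $h=\map(v)$ is a solution. The translate of $v$ by a period of $h_0$ is a fixed point in the same ball and thus equals $v$. Hence $h=\map(v)$ has that period.

If $\eps$ is also at most the constant of Proposition~\ref{p:uniq} below, there is no solution outside the ball.
\end{proof}

\begin{remark}
Only the last sentence of the proof depends on Section~\ref{sec:U}. Lemma~\ref{l:lip} alone shows that two solutions of norm less than $1/(2c_2)$ coincide, and this is the uniqueness that the iteration in \cite{BR} provides.
\end{remark}

\section{Uniqueness of solutions}\label{sec:U}

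The result of this section compares a small solution with an arbitrary one.

\begin{proposition}\label{p:uniq}
There is $\eps=\eps(d)>0$ such that, if $h,k\in\X_R$ are solutions with the same initial condition and $\|k\|_{\X_R}\le\eps$, then $h=k$.
\end{proposition}

We follow the relative entropy method \cite{Da}, with the exponential functional of \cite{Wi}. By restriction and scaling we may take $R=1$. The letter $K$ denotes constants that may depend on $\|h\|_{\X_1}$ and $\|k\|_{\X_1}$. The choice of $\eps$ will involve only the constants $C$ and $c$.

First we check that solutions are smooth for $t>0$. For $t\le1$ and $\sigma=0,\frac12,1,\dots$, the operator $\nabla\Delta\e^{-tA}$ maps $C_b^\sigma$ to $C_b^{\sigma+1/2}$ with norm $O(t^{-7/8})$, where $C^0_b$ stands for $L^\infty$. For $\sigma=0$, interpolate between $m=3$ and $m=4$ in \eqref{e:young}. For $\sigma=\frac12$, use that $\nabla^4G(t)$ has mean zero. The other cases follow by differentiation. Since $C_b^\sigma$ is an algebra and $\frac78<1$, induction on $\sigma$ in
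\[
  \nabla h(t)=\e^{-(t-\tau)A}\nabla h(\tau)-\int_\tau^t\nabla\Delta\e^{-(t-s)A}|\nabla h(s)|^2\,ds
\]
shows that every space derivative of $\nabla h$ is bounded on $[\tau,1]\times\R^d$, for every $\tau>0$. Hence $h$, and likewise $k$, solves \eqref{e:sg} classically for $t>0$. This justifies the differentiations and integrations by parts below.

Put $w=2(h-k)$ and $u=\e^w$. Subtracting the two integral equations gives $w=-\Delta U$, where $U(t)=2\int_0^t\e^{-(t-s)A}(|\nabla h|^2-|\nabla k|^2)\,ds$. By \eqref{e:young},
\begin{equation}\label{e:bdd}
  |U|\le K\sqrt t,\qquad |w|\le K\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=K\pi .
\end{equation}
Subtracting the differential equations gives
\[
  \partial_tw=-\Delta F,\qquad F=F_0+2\nabla k\cdot\nabla w,\qquad F_0=\Delta w+\tfrac12|\nabla w|^2 .
\]
Write $\av f=\int f\eta\,dx$ and $a=|\nabla^2w|+|\nabla w|^2+|\nabla w|$, and define the functions of time
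\[
  E=\av{u-1-w},\qquad D=\av{ua^2},\qquad I=\av{u|\nabla w|^2},\qquad J=t^{-1/2}I .
\]
By \eqref{e:bdd}, $E$ is bounded, and $E$, $\av{w^2}$ and $S=\av{(u-1)^2/u}$ are comparable up to factors $K$. We have to show that $E=0$.

\begin{lemma}\label{l:entropy}
There are $c,C_1>0$, depending only on $d$, such that
\[
  E'+cD\le C_1\eps^2J+KE .
\]
\end{lemma}

\begin{proof}
We have
\[
  E'=-\int F\,\Delta\bigl((u-1)\eta\bigr)
    =-\int F\,\bigl(\dv(\eta\nabla u)+\nabla u\cdot\nabla\eta+(u-1)\Delta\eta\bigr).
\]
Direct differentiation gives $u\nabla F_0=\dv(u\nabla^2w)$, an identity known from the theory of the Derrida--Lebowitz--Speer--Spohn equation \cite{JM}. So the leading term is
\[
  -\int F_0\dv(\eta\nabla u)=\int\eta\nabla w\cdot\dv(u\nabla^2w)
  =-\av{u|\nabla^2w|^2}-\int u\,\nabla^2w(\nabla w,\nabla\eta).
\]
In the other terms we use $|F_0|\le Ca$, $|\nabla k|\le\eps t^{-1/4}$ and Cauchy--Schwarz, and obtain
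\begin{equation}\label{e:E}
  E'+\av{u|\nabla^2w|^2}\le CD^{1/2}(I+S)^{1/2}+C\eps J^{1/2}(D+S)^{1/2}.
\end{equation}
Since $\nabla u=u\nabla w$, two more integrations by parts give
\begin{gather*}
  \av{u|\nabla w|^4}=-\int u\dv(\eta|\nabla w|^2\nabla w)
    \le C\av{u|\nabla w|^4}^{1/2}\bigl(\av{u|\nabla^2w|^2}+I\bigr)^{1/2},\\
  I=-\int(u-1)\dv(\eta\nabla w)\le C(SD)^{1/2}.
\end{gather*}
The first line yields $D\le C(\av{u|\nabla^2w|^2}+I)$, so \eqref{e:E} implies $E'+cD\le C(\eps^2J+I+S)$. By the second line $I$ can be absorbed into the terms $D$ and $S$. Finally $S\le KE$.
\end{proof}

Interpolating $J$ between $D$ and $E$ would produce a term $E/t$, and $1/t$ is not integrable. We show instead that $J$ is a time derivative, up to terms that can be absorbed. To this end we compare $u$ at two points at distance $2t^{1/4}$ by means of the triangular discrimination of information theory \cite{To},
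\[
  \Psi(p,q)=\frac{(\e^p-\e^q)^2}{\e^p+\e^q}.
\]
With $e_1,\dots,e_d$ the standard basis, set
\[
  P_i(t,r)=\int\Psi\bigl(w(t,x+re_i),w(t,x-re_i)\bigr)\,\eta(x)\,dx,
  \qquad Q(t)=\sum_{i=1}^dP_i(t,t^{1/4}).
\]

\begin{lemma}\label{l:corr}
There is $C_2=C_2(d)$ such that
\[
  0\le Q\le C_2E,\qquad |Q'-J|\le C_2(D+E+\eps^2J).
\]
\end{lemma}

\begin{proof}
We need the following bounds, where $1\le m,n\le3$:
\begin{gather}
  \Psi\le4(\e^p-1-p)+4(\e^q-1-q),\qquad|\Psi_p|\le3\e^{p/2}\Psi^{1/2},\label{e:psi1}\\
  |\partial_p^m\Psi|\le C\e^p,\qquad|\partial_p^m\partial_q^n\Psi|\le C\min(\e^p,\e^q).\label{e:psi2}
\end{gather}
The first follows from $\Psi\le2(\e^{p/2}-\e^{q/2})^2$ and $(\e^{p/2}-1)^2\le\e^p-1-p$. The second follows from $\Psi_p=\e^p(\e^p-\e^q)(\e^p+3\e^q)/(\e^p+\e^q)^2$. For \eqref{e:psi2}, write $\Psi=\e^p+\e^q-4H$ with $H=(\e^{-p}+\e^{-q})^{-1}\le\min(\e^p,\e^q)$. Every derivative of $1/H$ is at most $1/H$ in modulus, so every derivative of $H$ is $O(H)$.

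Fix $i$ and $|r|\le1$, write $f_\pm(x)=f(x\pm re_i)$, and evaluate $\Psi$ and its derivatives at $(w_+,w_-)$. For $f\ge0$ we have $\av{f_\pm}\le C\av f$. Thus \eqref{e:psi1} gives $0\le P_i\le CE$, which proves the first claim.

\emph{The derivative in $t$.} We have
\[
  \partial_tP_i=-\int F_+\,\Delta(\eta\Psi_p)-\int F_-\,\Delta(\eta\Psi_q).
\]
By the chain rule, \eqref{e:psi1} and \eqref{e:psi2},
\[
  |\Delta(\eta\Psi_p)|\le C\eta\sqrt{u_+}\,\bigl(\sqrt{u_+}\,a_++\sqrt{u_-}\,a_-+\sqrt\Psi\bigr),
\]
and symmetrically for $\Psi_q$. Since $\av{uF^2}\le C(D+\eps^2J)$, it follows that
\begin{equation}\label{e:Pt}
  |\partial_tP_i|\le C(D+E+\eps^2J).
\end{equation}

\emph{The derivative in $r$.} Let $\partial_+$ and $\partial_-$ be the derivatives of $\Psi(w(y),w(z))$ in $y_i$ and $z_i$, taken at $y=x+re_i$, $z=x-re_i$. Then $\partial_r=\partial_+-\partial_-$ and $\partial_{x_i}=\partial_++\partial_-$, so $\partial_r^2=\partial_{x_i}^2-4\partial_+\partial_-$. Squaring this and moving $\partial_{x_i}$ onto the weight,
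\[
  \partial_r^4P_i=\int\Psi\,\partial_{x_i}^4\eta-8\int(\partial_+\partial_-\Psi)\,\partial_{x_i}^2\eta
  +16\int(\partial_+^2\partial_-^2\Psi)\,\eta .
\]
The last two integrands contain only mixed derivatives of $\Psi$, so by \eqref{e:psi2} they are at most $C\eta\sqrt{u_+u_-}\,a_+a_-$ in modulus. Hence $|\partial_r^4P_i|\le C(D+E)$. Moreover $P_i$ is even in $r$, and $\partial_r^2P_i(t,0)=4\av{u|\partial_{x_i}w|^2}$ because $\Psi=2r^2u|\partial_{x_i}w|^2+o(r^2)$. By Taylor's formula,
\begin{equation}\label{e:Pr}
  \bigl|\partial_rP_i-4r\av{u|\partial_{x_i}w|^2}\bigr|\le C|r|^3(D+E).
\end{equation}

Now $Q'=\sum_i\bigl(\partial_tP_i+\frac1{4r^3}\partial_rP_i\bigr)$ at $r=t^{1/4}$, so \eqref{e:Pt} and \eqref{e:Pr} give the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:uniq}]
With $c,C_1,C_2$ from the two lemmas, choose $\eps=\eps(d)$ such that $2C_2\eps^2\le1$ and $4C_1C_2\eps^2\le\min(c,1)$. Then $Q'\ge\frac12J-C_2(D+E)$, and $\Phi=E-2C_1\eps^2Q$ satisfies
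\begin{equation}\label{e:Phi}
  \tfrac12E\le\Phi\le E,\qquad\Phi'+\tfrac c2D\le K\Phi\qquad\text{on }(0,1].
\end{equation}
Since $\Phi$ is bounded, integration gives $\int_0^1D\,dt<\infty$. On the other hand, by \eqref{e:bdd},
\[
  E\le K\av{w^2}=-K\int U\,\Delta(\eta w)\le K\sqrt t\,(1+D)^{1/2}.
\]
Therefore $\int_0^1E^2\,dt/t<\infty$, and $E(t_n)\to0$ along some sequence $t_n\downarrow0$. For every $t\in(0,1]$, Gronwall's lemma and \eqref{e:Phi} give $\Phi(t)\le\e^K\Phi(t_n)\to0$. Hence $E=0$, that is, $h=k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR09} D.~Bl\"omker and M.~Romito, \emph{Regularity and blow up in a surface growth model}, Dyn. Partial Differ. Equ. \textbf{6} (2009), 227--252.
\bibitem{BR} D.~Bl\"omker and M.~Romito, \emph{Local existence and uniqueness in the largest critical space for a surface growth model}, arXiv:1003.4298 (March 2010). Revised version in NoDEA Nonlinear Differential Equations Appl. \textbf{19} (2012), 365--381.
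\bibitem{BR15} D.~Bl\"omker and M.~Romito, \emph{Stochastic PDEs and lack of regularity}, Jahresber. Dtsch. Math.-Ver. \textbf{117} (2015), 233--286.
\bibitem{CDP} A.~Cheskidov, M.~Dai and S.~Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier--Stokes equations}, arXiv:2511.09556.
\bibitem{Da} C.~M.~Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.
\bibitem{JM} A.~J\"ungel and D.~Matthes, \emph{The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J. Math. Anal. \textbf{39} (2008), 1996--2015.
\bibitem{Ka} T.~Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. \textbf{187} (1984), 471--480.
\bibitem{KT} H.~Koch and D.~Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. \textbf{157} (2001), 22--35.
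\bibitem{LR} P.~G.~Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, 2002.
\bibitem{LM} X.~Li and C.~Melcher, \emph{Well-posedness and stability for a class of fourth-order nonlinear parabolic equations}, arXiv:2308.08398.
\bibitem{RLH} M.~Raible, S.~J.~Linz and P.~H\"anggi, \emph{Amorphous thin film growth: minimal deposition equation}, Phys. Rev. E \textbf{62} (2000), 1691--1705.
\bibitem{SW} O.~Stein and M.~Winkler, \emph{Amorphous molecular beam epitaxy: global solutions and absorbing sets}, European J. Appl. Math. \textbf{16} (2005), 767--798.
\bibitem{To} F.~Tops\o e, \emph{Some inequalities for information divergence and related measures of discrimination}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1602--1609.
\bibitem{Wi} M.~Winkler, \emph{Global solutions in higher dimensions to a fourth-order parabolic equation modeling epitaxial thin-film growth}, Z. Angew. Math. Phys. \textbf{62} (2011), 575--608.
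\end{thebibliography}
\end{document}
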